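# On Kripke frames of bounded rank and local tabularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the frames of all locally tabular normal modal logics with finitely many modalities. A frame of rank $d+1$ consists of boundedly many levels of blocks of rank $d$, and between different blocks the relations either go down or are determined by a bounded colouring of the points. We prove that a logic is locally tabular if and only if it is the logic of a class of frames of bounded rank. Consequently, every locally tabular logic has free algebras of elementary size and only finitely many pretabular extensions, and local tabularity survives Boolean operations on the relations. We also show that local tabularity does not imply finite modal depth.

## 1. Introduction and main results

Normal modal logics are the equational theories of Boolean algebras with unary operators. A logic is *locally tabular* if, for every $k$, it has only finitely many non-equivalent formulas in $k$ variables. Equivalently, its variety is locally finite. All extensions of such a logic have the finite model property, and the finitely axiomatizable ones are decidable.

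**Partitions and finite height.** By the theorem of Segerberg [Seg71] and Maksimova [Mak75], an extension of K4 is locally tabular exactly when it has finite height.

Without transitivity, the main tool is the *tuned* partition, that is, a partition whose quotient map is a p-morphism. Kudinov and Shapirovsky [KS17, Theorem 1] considered frames of finite height with clusters of bounded size. They proved that every finite partition of such a frame has a tuned refinement whose size is bounded by a tower of exponents.

Shapirovsky and Shehtman [SS16] showed that uniformly bounded tuned refinements characterize local tabularity, and that finite height is always necessary. It is not sufficient [Byr78]. Further results cover lexicographic sums [Sha22] and products [SSl24]. The survey [Sha25] gives no description of the frames in general, even for one modality.

**Question 1.** What do the frames of a locally tabular logic look like? Is there any source of local tabularity other than finite height?

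The bounds in [KS17] are elementary in the sense of Kalmár. The definition of local tabularity itself imposes no bound.

**Question 2.** Does every locally tabular logic have an elementary bound on the size of its finitely generated free algebras?

A logic has *finite modal depth* if, for some $n$, every formula is equivalent to one of modal depth at most $n$. This property implies local tabularity and was studied by Shehtman [She16]. The converse is listed as unknown in [Sha25]. Its intuitionistic analogue was refuted in [Alm26].

**Question 3.** Does every locally tabular modal logic have finite modal depth?

**Main results.** We generalize the construction of [KS17] in two ways. First, points in different blocks may be related upwards and sideways, provided that a bounded colouring determines these relations. Second, each block may itself be built in the same manner. The number of iterations is measured by the *rank* (Definition 2).

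Theorem 1 constructs tuned partitions of frames of bounded rank. The main work is the converse. Theorem 2 shows that the frames of a locally tabular logic omit two kinds of patterns, and Theorem 3 shows that omitting them bounds the rank. Together they answer Question 1 (Theorem 4):

> *A normal modal logic is locally tabular if and only if it is the logic of a class of frames of bounded rank, if and only if its canonical frame has finite rank.*

No completeness assumption is needed. Thus finite height, iterated in the sense above, is the only source of local tabularity.

Theorem 5 answers Question 2 positively. It also shows that every finitely axiomatizable locally tabular logic is decidable in elementary time. Theorem 6 shows that local tabularity is preserved by complementing or intersecting relations and by adding graded modalities. By Theorem 7, a locally tabular logic has finitely many pretabular extensions, and tabularity is decidable for such logics. Proposition 13 answers Question 3 negatively. The finite model property of the logics of all pretransitive frames, also asked about in [KS17], is not treated here.

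For undirected graphs, bounded rank is bounded shrub-depth [GHN+19]. In that case Theorem 3 is a form of Mählmann's characterization by forbidden induced subgraphs [Mäh25], and our patterns are modelled on his flipped paths and half-graphs. The plan of separating a type over a model and then closing off along a chain of models comes from the work on flipper games [GMM+23]. Those arguments rely on stability. It is unavailable here, because frames of bounded rank contain arbitrary bipartite graphs directed one way. Lemmas 7–10 take its place.

Section 2 fixes terminology. Section 3 partitions frames of bounded rank, Section 4 introduces the patterns, and Section 5 proves the structure theorem. Corollaries and open questions are collected in Section 6.

## 2. Preliminaries

### 2.1. Language and semantics

Fix modalities $\Diamond_1,\dots,\Diamond_e$. Let $\Sigma$ be the power set of $\{1,\dots,e\}$. For a frame $(W,R_1,\dots,R_e)$ put
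$$r(x,y)=\{i\mid xR_iy\}.$$
A frame is thus a set with a map $r:W\times W\to\Sigma$. Subsets of $W$ are regarded as frames with the restricted map, and embeddings preserve $r$. For $V\subseteq W$, the set $\Diamond_iV$ is the $R_i$-preimage of $V$.

The logic of a class $\mathcal K$ is $\operatorname{Log}\mathcal K$. The canonical frame of a consistent logic $L$ is $F_L$. Recall that $\operatorname{Log}F_L\subseteq L$; see [CZ97] for these notions.

### 2.2. Partitions

A partition of $W$ is *tuned* if, for all its cells $U,V$ and all $i$, either $U\subseteq\Diamond_iV$ or $U\cap\Diamond_iV=\varnothing$. The quotient is then a p-morphic image of the frame.

**Proposition 1** ([KS17], [SS16]). *Suppose that every partition with at most $n$ parts of a frame in $\mathcal K$ has a tuned refinement with at most $f(n)$ parts. Then $\operatorname{Log}\mathcal K$ is locally tabular. Every $k$-variable formula satisfiable in $\mathcal K$ is satisfiable in a $\operatorname{Log}\mathcal K$-frame with at most $f(2^k)$ points.*

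### 2.3. Rank

**Definition 2.** A *$k$-layering* of a frame $X$ consists of:

- a partition of $X$ into *blocks*;
- a *level* map $\lambda:X\to\{1,\dots,k\}$, constant on blocks;
- a *colouring* $c:X\to\{1,\dots,k\}$;
- a map $H:\{1,\dots,k\}^2\to\Sigma$.

We require that
$$r(x,y)=H(c(x),c(y))\quad\text{whenever $x,y$ lie in different blocks and }\lambda(x)\le\lambda(y).\tag{1}$$
A frame has *rank $0$* if it has at most one point. It has *rank at most $d+1$* if it has a $(d+1)$-layering whose blocks have rank at most $d$.

Nothing is required of pairs with $\lambda(x)>\lambda(y)$. A frame with a $k$-layering whose blocks have rank at most $d$ has rank at most $\max(k,d+1)$. A frame with $n$ points has rank at most $n$.

For example, in a frame of height $h$ the clusters are the blocks of an $h$-layering, with $\lambda$ the depth and $H$ constantly $\varnothing$. So preorders of bounded height have bounded rank, and so do the frames of [KS17, Theorem 1].

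### 2.4. Paths

In a digraph, a *path* is a walk $u_0,\dots,u_n$ with distinct vertices, and its length is $n$. It is *chordless* if there is no edge from $u_s$ to $u_t$ with $t>s+1$. Backward edges and loops are allowed. Shortest paths are chordless. Every vertex is *reachable* from itself.

**Proposition 3.** *Let $P_0,P_1,\dots$ be walks, each starting where the previous one ends. Suppose that, whenever $k\ge i+2$, the walks $P_i$ and $P_k$ are disjoint and no edge leads from $P_i$ to $P_k$. Then the digraph has arbitrarily long chordless paths.*

*Proof.* Consider the subgraph induced on the union of the walks. Along an edge, the largest index of a walk containing the current vertex grows by at most one. So a shortest path from the start of $P_0$ to the end of $P_n$ has length at least $n-1$. ∎

## 3. Tuned partitions of frames of bounded rank

We prove somewhat more than is needed for Proposition 1. For $m\ge1$ and $\sigma\in\Sigma$ put
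$$n_\sigma(x,V)=\min\bigl(m,\ |\{y\in V\mid r(x,y)=\sigma\}|\bigr).$$
A partition is *$m$-tuned* if, for every cell $V$ and every $\sigma$, this number depends only on the cell of $x$. Such a partition is tuned.

**Theorem 1.** *For all $d$ and $m$ there is a function $f$, bounded by a tower of exponents of fixed height, with the following property. In a frame of rank at most $d$, every partition with at most $n$ parts has an $m$-tuned refinement with at most $f(n)$ parts.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $f$ work for $d$, and take a $(d+1)$-layering whose blocks have rank at most $d$. Refine the given partition by colours and levels. We partition the levels in increasing order, following [KS17].

Suppose that the levels below $i$ have been divided into $s$ cells. The *label* of a point $x$ of level $i$ consists of its initial part and the numbers $n_\sigma(x,V)$ for these $s$ cells $V$. There are at most
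$$N=n(d+1)^2(m+1)^{s|\Sigma|}$$
labels.

Each block $B$ of level $i$ has an $m$-tuned partition $B_1,\dots,B_t$, with $t\le f(N)$, that refines the partition by labels. The *diagram* of $B$ lists $t$, the label of each $B_j$, and the numbers $n_\sigma(x,B_{j'})$ for $x\in B_j$. For each diagram $\Delta$ and each $j$, form one cell: the union of the sets $B_j$ over all blocks $B$ of level $i$ with diagram $\Delta$.

Each of the $d+1$ levels costs one application of $f$ and boundedly many exponentiations. This gives the bound.

It remains to check that the result is $m$-tuned. Let $x\in B$ and $x'\in B'$ lie in one cell, and let $V$ be a cell. All points of $V$ have the same colour.

- If $V$ lies on a lower level, then $n_\sigma(x,V)=n_\sigma(x',V)$, because the labels agree.
- If $V$ lies on a higher level, or on the same level with another diagram, then $r(x,\cdot)$ and $r(x',\cdot)$ have the same constant value on $V$, by (1).
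- Otherwise $n_\sigma(x,V\cap B)=n_\sigma(x',V\cap B')$, because the diagrams agree. In particular $V\cap B$ and $V\cap B'$ have equal sizes when truncated at $m$, and hence so do $V\setminus B$ and $V\setminus B'$. On these last two sets, $r(x,\cdot)$ and $r(x',\cdot)$ respectively have the same constant value, by (1). ∎

## 4. Forbidden patterns

**Definition 4.** A *pattern* is a set $T$ of *columns* with three maps $r_<,r_=,r_>:T\times T\to\Sigma$. Its *array* is the frame on $T\times\mathbb Q$ in which $r((s,i),(t,j))$ equals $r_<(s,t)$, $r_=(s,t)$ or $r_>(s,t)$ according as $i<j$, $i=j$ or $i>j$. The pattern *occurs* in a class $\mathcal K$ if every finite subframe of its array embeds in a member of $\mathcal K$.

Write $s\to t$ if the three values at $(s,t)$ are not all equal. Write $s\Rightarrow t$ if $r_<(s,t)\ne r_>(s,t)$. The class $\mathcal K$ is *tame* if there is $\ell\ge1$ such that every pattern occurring in $\mathcal K$ satisfies:

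- **(T1)** the digraph $\to$ has no chordless path of length $\ell$;
- **(T2)** if $s\Rightarrow t$, then $s$ is not reachable from $t$ in $\to$ (in particular, $s\neq t$).

Arbitrarily long linear orders violate (T2). Arbitrarily long paths violate (T1), and so do their complements.

**Theorem 2.** *If $L$ is consistent and locally tabular, then the class consisting of $F_L$ and all Kripke frames of $L$ is tame.*

Call a subset of $F_L$ *admissible* if it is defined by a modal formula. In a Kripke frame of $L$, call every subset admissible. In both cases the admissible sets form an $L$-algebra.

**Lemma 5.** *Let $z_1,\dots,z_n$ be distinct points of one of these frames. There are pairwise disjoint admissible sets $\hat z_j\ni z_j$ such that, for each relation $R$ with modality $\Diamond$:*

1. *if not $z_jRz_i$, then $\hat z_j\cap\Diamond\hat z_i=\varnothing$;*
2. *if $z_jRz_i$ and $i<j$, then $\hat z_j\subseteq\Diamond\hat z_i$.*

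*Proof.* In a Kripke frame of $L$, take singletons. In $F_L$, if not $z_jRz_i$, there is $\varphi\in z_i$ with $\Diamond\varphi\notin z_j$. So we can choose disjoint sets satisfying (1). Then, for $j=1,\dots,n$ in turn, intersect $\hat z_j$ with all the sets $\Diamond\hat z_i$ required by (2). ∎

*Proof of Theorem 2.* Let $\nu$ bound the size of all $L$-algebras with nine generators. Say that $z$ *separates* $a,b$ if $r(z,a)\ne r(z,b)$. In the situation of Lemma 5, suppose that $a,b$ come earlier in the list than all points of a set $Z$, and put $Y=\bigcup_{z\in Z}\hat z$. Then
$$Y\cap\bigcup_i\bigl(\Diamond_i\hat a\mathbin{\triangle}\Diamond_i\hat b\bigr)=\bigcup\{\hat z\mid z\in Z\text{ separates }a,b\}.\tag{2}$$

*Condition (T1).* Let $m\to m-1\to\dots\to0$ be a chordless path in an occurring pattern. Fix a bounded open interval $I\subseteq\mathbb Q$. For $t=m,\dots,0$ we choose distinct points $a_t,b_t\in\{t\}\times I$ so that both $a_{t+1}$ and $b_{t+1}$ separate $a_t,b_t$.

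This is possible. The functions $r(a_{t+1},\cdot)$ and $r(b_{t+1},\cdot)$ are non-constant on $\{t\}\times I$, and for any two non-constant functions on a set there is a pair of arguments that both distinguish. Note that $a_t,b_t$ are not separated by any point of a column $s>t+1$, nor by any point whose second coordinate lies outside $I$.

Embed these points in one of our frames and apply Lemma 5 to the list $a_0,b_0,\dots,a_m,b_m$. Let $\mathfrak B$ be the algebra generated by
$$\hat a_0,\qquad \hat b_0,\qquad \bigcup_{t\ge1}\hat a_t,\qquad\bigcup_{t\ge1}\hat b_t.$$
If the sets with index at most $t$ belong to $\mathfrak B$, so does the union of the remaining ones. By (2), so does $\hat a_{t+1}\cup\hat b_{t+1}$, and the generators split this set into its two parts. Thus all the sets belong to $\mathfrak B$, and $m<\nu$.

*Condition (T2).* If it fails, there is a chordless path $m\to\dots\to0$ with $0\Rightarrow m$, where $m=0$ is allowed. Reversing $\mathbb Q$ if necessary, we find a relation $R$, with modality $\Diamond$, such that $(0,i)R(m,j)$ holds for $i>j$ and fails for $i<j$.

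Take open intervals $I<I_1<\dots<I_\nu$, and choose $a_t,b_t$ in $I$ as above. For $1\le n\le\nu$ choose successively $z^n_0,\dots,z^n_m$, with $z^n_t\in\{t\}\times I_n$, so that
$$r(z^n_{t+1},z^n_t)\ne r_>(t+1,t).$$
Apply Lemma 5 to the list of the points $a_t,b_t$, followed by the points $z^n_t$ in the lexicographic order of $(n,t)$. To the four generators above add the union of all the sets, and
$$A_\varepsilon=\bigcup_{n\equiv\varepsilon\ (2)}\hat z^n_0,\qquad B_\varepsilon=\bigcup_{n\equiv\varepsilon\ (2)}\hat z^n_m\qquad(\varepsilon=0,1).$$
As before, the resulting algebra $\mathfrak B$ contains all $\hat a_t$ and $\hat b_t$.

Suppose that it contains all sets preceding $\hat z^n_t$. Then it contains the union $Y$ of $\hat z^n_t$ and the later sets. If $t>0$, then $z^n_t$ is the only remaining point that separates $z^n_{t-1},a_{t-1}$. So $\hat z^n_t\in\mathfrak B$ by (2). If $t=0$ and $n\equiv\varepsilon \pmod 2$, then
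$$\hat z^n_0=(Y\cap A_\varepsilon)\setminus\Diamond(Y\cap B_{1-\varepsilon}).$$
Indeed, $z^n_0$ is $R$-related to no $z^{n'}_m$ with $n'>n$. Each $z^{n'}_0$ with $n'\ge n+2$ is $R$-related to $z^{n+1}_m$, which precedes it in the list.

So $\mathfrak B$ contains all the sets and has more than $\nu$ elements, a contradiction. ∎

## 5. Frames without forbidden patterns

**Theorem 3.** *Every tame class of frames has bounded rank.*

Fix a tame class $\mathcal K$ and a number $\ell$ as in Definition 4. Let $\mathfrak M$ be a monster model (sufficiently saturated and homogeneous) of the first-order theory of $\mathcal K$. Every finite subframe of $\mathfrak M$ embeds in a member of $\mathcal K$. Hence all patterns occurring in $\mathfrak M$ satisfy (T1) and (T2). In this section, "definable" means first-order definable with parameters.

### 5.1. Tables

A *table* on a definable set $X$ is a map $H:X\times X\to\Sigma$ that factors through a finite partition of $X$ into definable sets. Let $E_H$ be the digraph on $X$ whose edges are the pairs with $r(x,y)\ne H(x,y)$.

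**Lemma 6.** *Suppose that $E_H$ has no chordless path of length $\ell$. Then its strongly connected components are the blocks of a layering of $X$, definable over the same parameters as $X$ and $H$.*

*Proof.* Reachability is witnessed by paths of length less than $\ell$, so it is definable. Write $x\succ y$ if $y$ is reachable from $x$ but not conversely. If $\succ$-chains have bounded size, let $\lambda(x)$ be the largest size of a chain descending from $x$. Edges between different components decrease $\lambda$, so (1) holds.

Otherwise, saturation gives a sequence $z_0\succ z_1\succ\cdots$. For $i<j$ fix a path $P_{ij}$ from $z_i$ to $z_j$ of length less than $\ell$. If $j<k$, then every point of $P_{ij}$ is strictly above every point of $P_{kl}$.

By Ramsey's theorem we may assume that the paths have equal lengths. We may also assume that, for $i<j<k<l$, the presence of an edge from the $s$-th point of $P_{ij}$ to the $t$-th point of $P_{kl}$ depends only on $s,t$. By Proposition 3, applied to $P_{01},P_{12},\dots$, such an edge is present for some $s,t$.

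Let $y_n$ be the $t$-th point of $P_{4n,4n+1}$, and let $x_n$ be the $s$-th point of $P_{4n+2,4n+3}$. Choose a path $Q_n$ from $y_n$ to $x_n$ of length less than $\ell$. For $n<n'$, the paths $Q_n$ and $Q_{n'}$ are disjoint, no edge leads from $Q_{n'}$ to $Q_n$, and $(x_n,y_{n'})$ is an edge.

By Ramsey's theorem again, infinitely many $Q_n$ pass through the same sequence of parts of the table and form the rows of a pattern occurring in $\mathfrak M$. In this pattern $r_>$ agrees with $H$. On consecutive columns $r_=$ differs from $H$, so the column $x$ of the points $x_n$ is reachable from the column $y$ of the points $y_n$. Finally, $r_<(x,y)$ differs from $H$, so $x\Rightarrow y$. This contradicts (T2). ∎

### 5.2. The digraph of types

Fix a countable model $M\prec\mathfrak M$. Let $S$ be the compact metrizable space of 1-types over $M$. We identify its clopen subsets with $M$-definable sets. We write $\operatorname{tp}x$ for $\operatorname{tp}(x/M)$, and $P(\mathfrak M)$ for the realizations of a type or a set of types $P$.

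A tuple $\bar a$ is *free from* a small set $B$ if $\operatorname{tp}(\bar a/MB)$ is finitely satisfiable in $M$. A *coheir* is a global type finitely satisfiable in $M$. We use the following standard facts (see [Sim15, §2.2]).

- **(F1)** Every type over $M$, and every type over $MB$ finitely satisfiable in $M$, extends to a coheir. Coheirs are invariant under automorphisms fixing $M$ pointwise.
- **(F2)** A coheir of $\operatorname{tp}(\bar a/M)$ extends to a coheir of $\operatorname{tp}(\bar a\bar b/M)$. So, if $\bar a$ is free from $B$, any $\bar b$ can be moved over $M\bar a$ to make $\bar a\bar b$ free from $B$.
- **(F3)** If $\bar a$ is free from $B$ and $\bar b$ is free from $B\bar a$, then $\bar a\bar b$ is free from $B$.
- **(F4)** For fixed $B$, the types over $MB$ finitely satisfiable in $M$ form a closed set.

A point outside $M$ that is free from $B$ does not belong to $B$. A *generic value* of $(p,q)\in S^2$ is a value $r(x,y)$, where $x\models p$, $y\models q$, and one of $x,y$ is free from the other.

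Let $\bar a$ be a possibly infinite tuple of distinct points outside $M$, and let $\bar a^0,\bar a^1,\dots$ be a Morley sequence in a coheir of its type. These tuples are disjoint and indiscernible. They therefore form the rows of a pattern occurring in $\mathfrak M$, whose columns are the entries of $\bar a$:
$$r_=(x,y)=r(x,y),\qquad r_>(x,y)=r(x^1,y^0),\qquad r_<(x,y)=r(x^0,y^1).$$
The last two values are generic. By invariance, $r_>(x,y)$ depends only on $x$ and $\operatorname{tp}y$, while $r_<(x,y)$ depends only on $\operatorname{tp}x$ and $y$.

Put $p\rhd q$ if $r$ is not constant on $p(\mathfrak M)\times q(\mathfrak M)$. If $p\rhd q$ fails, then by compactness $r$ is constant on a clopen rectangle around $(p,q)$. Hence $\rhd$ is closed. Types realized in $M$ are incident to no edge. If $p\rhd q$, then by homogeneity $r(x,\cdot)$ is non-constant on $q(\mathfrak M)$ for every $x\models p$, and $r(\cdot,y)$ is non-constant on $p(\mathfrak M)$ for every $y\models q$.

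**Lemma 7.**

1. *The digraph $\rhd$ has no chordless path of length $\ell$.*
2. *If $p,q$ are not realized in $M$ and are reachable from each other, then $(p,q)$ has a unique generic value $\gamma(p,q)$.*

*Proof.* Take a small $\aleph_1$-saturated model $N\succ M$, and the pattern given by a coheir of the tuple $N\setminus M$. Clearly $x\to y$ implies $\operatorname{tp}x\rhd\operatorname{tp}y$.

Conversely, let $p\rhd q$, and let $x\in N$ realize $p$. As $y$ ranges over the realizations of $q$ in $N$, the value $r_>(x,y)$ is constant and $r_=(x,y)$ is not. So $x\to y$ for some such $y$. Similarly, using $r_<$, for every $y\models q$ in $N$ there is $x\models p$ with $x\to y$.

Thus $\rhd$-paths lift to $\to$-paths, with a prescribed first or last point. Chordless paths lift to chordless paths, which proves (1).

For (2), let $\alpha=r(x,y)$ with $x$ free from $y$, and let $\beta=r(x',y')$ with $y'$ free from $x'$, where $x,x'\models p$ and $y,y'\models q$. It suffices to show that $\alpha=\beta$.

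Extend $\operatorname{tp}(x/My)$ and $\operatorname{tp}(y'/Mx')$ to coheirs. By (F3), their product is a coheir of a pair of distinct points $x_0,y_0$. By (F2), choose $N\ni x_0,y_0$ and its coheir so as to extend this product.

For $u\models p$ and $w\models q$ in $N$, write $\alpha(u)=r_>(u,w)$ and $\beta(w)=r_<(u,w)$. Then $\alpha(x_0)=\alpha$ and $\beta(y_0)=\beta$. Also, $u\Rightarrow w$ if and only if $\alpha(u)\ne\beta(w)$.

By lifting, choose $x_1\models p$ reachable from $y_0$, and $y_1\models q$ from which $x_0$ is reachable. Condition (T2) gives $\alpha(x_1)=\beta$ and $\beta(y_1)=\alpha$. If $\alpha\ne\beta$, we obtain the closed walk
$$x_0\Rightarrow y_0\to\dots\to x_1\Rightarrow y_1\to\dots\to x_0,$$
contrary to (T2). ∎

By part (1), reachability in $\rhd$ is a closed relation. Let $\mathcal R(p)$ be the set of types reachable from $p$, and let $\mathcal C(p)$ be the strongly connected component of $p$. Both sets are closed.

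### 5.3. Separating the realizations of a type

Fix $p\in S$ not realized in $M$, and put $\mathcal R=\mathcal R(p)$ and $\mathcal C=\mathcal C(p)$. A *link* is a pair $x,y\in\mathcal C(\mathfrak M)$ with $r(x,y)\ne\gamma(\operatorname{tp}x,\operatorname{tp}y)$. Two points one of which is free from the other do not form a link.

**Lemma 8.**

1. *The digraph of links has no chordless path of length $\ell$.*
2. *If $v\models p$ and $y\in\mathcal C(\mathfrak M)$ is free from $v$, then $y$ is not reachable from $v$ by links.*

*Proof.* (1) In the pattern given by a coheir of such a path, both $r_<$ and $r_>$ agree with $\gamma$. So $\to$ coincides with the link relation, and (T1) applies.

(2) Suppose that $y$ is reachable from $v$. Following a $\rhd$-path from $\operatorname{tp}y$ to $p$, we can extend the walk by links to a realization of $p$. By (F2), we may take this realization free from $v$. So assume that $y\models p$, and extend $\operatorname{tp}(y/Mv)$ to a coheir $U$.

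Put $v_0=v$, and let $P_0$ be the trivial walk at $v_0$. Given $P_0,\dots,P_n$, with $P_n$ ending at $v_n$, let $v_{n+1}$ realize $U$ over $MP_0\dots P_n$. By invariance, $v_nv_{n+1}$ has the same type over $M$ as $vy$. So there is a walk of links $P_{n+1}$ from $v_n$ to $v_{n+1}$.

By (F3), the pair $v_nv_{n+1}$ is free from $P_0\dots P_{n-1}$. By (F2), we may choose the whole of $P_{n+1}$ free from $P_0\dots P_{n-1}$. Proposition 3 now contradicts (1). ∎

**Lemma 9.** *There are an $M$-definable set $X\supseteq\mathcal C$, an $M$-definable table $H$ on $X$, and realizations $v,v'$ of $p$ such that:*

1. *$r(x,y)=H(x,y)$ whenever $x,y\in X$, $\operatorname{tp}x\in\mathcal R$, and $y$ is free from $x$;*
2. *$E_H$ has no chordless path of length $\ell$;*
3. *$v'$ is not reachable from $v$ in $E_H$.*

*These properties persist when $X$ is replaced by a smaller $M$-definable set containing $\mathcal C$.*

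*Proof.* Fix $v\models p$. We claim that each $(q,q')\in\mathcal C^2$ has a clopen rectangular neighbourhood in which $r(x,y)=\gamma(q,q')$ whenever $\operatorname{tp}x\in\mathcal R$ and $y$ is free from $x$.

Otherwise there are such pairs $x_n,y_n$ whose types converge to $q,q'$ and for which $r(x_n,y_n)\ne\gamma(q,q')$. Take paths
$$p=q^n_0\rhd\dots\rhd q^n_m=\operatorname{tp}x_n,\qquad m<\ell.$$
Passing to a subsequence, we may assume that $m$ is constant and that $q^n_t$ converges to some $q_t$ for each $t$. Since $\rhd$ is closed, $p=q_0\rhd\dots\rhd q_m=q$. Hence every $q_t$ lies in $\mathcal C$.

Starting from $x^n_m=x_n$ and going backwards, choose $x^n_t\models q^n_t$ with
$$r(x^n_t,x^n_{t+1})\ne\gamma(q_t,q_{t+1}).$$
By (F1), move $y_n$ over $Mx_n$ so that it is free from all these points. Then apply an automorphism over $M$ to the whole configuration to make $x^n_0=v$.

Let $x_1,\dots,x_m,y$ realize an accumulation point of the types of $x^n_1,\dots,x^n_m,y_n$ over $Mv$. Then $v,x_1,\dots,x_m,y$ is a walk of links, and $y$ is free from $v$ by (F4). This contradicts Lemma 8, so the claim holds.

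Finitely many of the rectangles cover $\mathcal C^2$. They then cover $X^2$ for some clopen $X\supseteq\mathcal C$. Partition $X$ into finitely many clopen sets so that each product of two parts lies in one rectangle, and let $H$ take the value attached to that rectangle. This gives (1).

On $\mathcal C(\mathfrak M)$ the table $H$ agrees with $\gamma$, so there $E_H$ is the digraph of links. Let $v'\models p$ be free from $v$. By Lemma 8 and compactness, we can shrink $X$ so that it contains no chordless path of length $\ell$ and no walk of length less than $\ell$ from $v$ to $v'$. This gives (2) and (3). ∎

### 5.4. Cuts

A *cut* is a clopen set $Y\subseteq S$ that no $\rhd$-edge leaves. Finite unions of cuts are cuts. If $Y$ is a cut, then $Y\times(S\setminus Y)$ is covered by finitely many clopen rectangles on which $r$ is constant. So $\mathfrak M$ has an $M$-definable layering whose blocks are $Y$, on level 1, and its complement, on level 2.

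**Lemma 10.** *If $V$ is clopen and $\mathcal R(p_0)\subseteq V$, then some cut contains $p_0$ and is contained in $V$.*

*Proof.* Let $O$ be the union of all cuts contained in $V$, and suppose that $p_0\notin O$. The sets $\mathcal R(p)\setminus O$, for $p\in\mathcal R(p_0)\setminus O$, are closed and non-empty. By compactness and Zorn's lemma, choose $p$ for which this set is minimal. Then
$$\mathcal R(p)\setminus\mathcal C(p)\subseteq O.$$
The type $p$ is not realized in $M$, since each singleton from $M$ is a cut.

Take $X\subseteq V$ and $H$ as in Lemma 9. The compact set $\mathcal R(p)\setminus X$ lies in $O$, and hence in a single cut $Y\subseteq V$. No edge leads from $\mathcal R(p)$ out of $X\cup Y$. As $\rhd$ is closed, the same is true of some clopen $X'\supseteq\mathcal R(p)$.

Suppose that $x,y\in X$, with $\operatorname{tp}x\in\mathcal R(p)$ and $\operatorname{tp}y\notin\mathcal R(p)$. Then $r$ is constant on the product of these two types. By Lemma 9(1), its value is $H(x,y)$. So all points reachable in $E_H$ from $p(\mathfrak M)$ have types in $\mathcal R(p)$.

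Let $Z$ be the set of those $x\in X$ from which only points of $X'$ are reachable in $E_H$. It is $M$-definable by Lemma 9(2). It contains $p$, lies in $X'$, and is closed under $E_H$-edges.

A $\rhd$-edge from $Z$ ends in $X\cup Y$. It cannot end in $X\setminus Z$, because $r=H$ on $Z\times(X\setminus Z)$. Hence $Z\cup Y$ is a cut contained in $V$ and containing $p$. This contradicts $p\notin O$. ∎

If $q\notin\mathcal C(p)$, then one of $p,q$ is not reachable from the other. By Lemma 10, some cut contains exactly one of them. Compactness now gives:

$(*)$ *Every clopen $X\supseteq\mathcal C(p)$ contains a finite intersection of cuts and complements of cuts, each of which contains $p$.*

### 5.5. Proof of Theorem 3

Call a definable set $\varphi(\mathfrak M,\bar a)$ *bounded* if there are a number $d$ and a parameter-free formula $\theta$, true of $\bar a$, with the following property: in every frame, $\theta(\bar b)$ implies that the set defined by $\varphi(x,\bar b)$ has rank at most $d$. This does not depend on the choice of $\varphi$ and $\bar a$, since the equivalence of two definitions is a first-order statement. Finite sets are bounded.

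If all blocks of a definable layering of $A$ are bounded, then $A$ is bounded. To see this, let $\bar a$ contain the parameters of $A$ and of the layering. The block of a point $b\in A$ is defined over $\bar ab$, and some formula $\theta_b(\bar y,z)$ witnesses that it is bounded. By saturation, finitely many formulas $\theta_b(\bar a,z)$ cover $A$. As a witness for $A$, take the formula saying that the given definitions yield a layering and that each point satisfies one of these finitely many formulas.

Suppose that $\mathfrak M$ is not bounded. We construct countable models $M_0\prec M_1\prec\cdots$ and unbounded sets $\mathfrak M=A_0\supseteq A_1\supseteq\cdots$, with $A_n$ definable over $M_n$.

At stage $n$ we consider one $M_n$-definable layering. If it is a layering of a set containing $A_n$, restrict it to $A_n$ and let $A_{n+1}$ be an unbounded block. Otherwise put $A_{n+1}=A_n$. Let $M_{n+1}$ contain a point of $A_{n+1}$. By the usual bookkeeping, each layering definable over $M=\bigcup_nM_n$ is considered at infinitely many stages. Therefore:

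$(**)$ *If an $M$-definable layering is defined on a set containing some $A_n$, then one of its blocks contains some $A_{n'}$.*

The sets $A_n$ are infinite, so some type $p\in S$ not realized in $M$ lies in all of them. Take $X,H,v,v'$ as in Lemma 9.

By $(**)$, for every cut, the side containing $p$ contains some $A_n$. By $(*)$, the set $X$ contains some $A_n$. By Lemma 6 and $(**)$, some $A_{n'}$ lies in one strongly connected component of $E_H$. But $v,v'\in A_{n'}$, which contradicts Lemma 9(3).

So $\mathfrak M$ is bounded. Thus every completion of the theory of $\mathcal K$ contains a sentence whose models have bounded rank. By compactness, the theory of $\mathcal K$ implies a finite disjunction of such sentences. ∎

### 5.6. The criterion

**Theorem 4.** *For a consistent normal modal logic $L$ with finitely many modalities, the following are equivalent:*

1. *$L$ is locally tabular;*
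2. *$L$ is the logic of a class of frames of bounded rank;*
3. *$F_L$ has finite rank;*
4. *$\{F_L\}$ is tame.*

*Under these conditions, the class of all Kripke frames of $L$ has bounded rank.*

*Proof.* By Theorems 2 and 3, (1) implies (4) and the last assertion. It therefore implies (2), since locally tabular logics are Kripke complete. Theorem 3 shows that (4) implies (3). By Theorem 1 and Proposition 1, each of (2) and (3) implies (1); in the second case use $\operatorname{Log}F_L\subseteq L$. ∎

## 6. Some corollaries

Let $\exp^h_2$ denote the $h$-fold iterated exponential.

**Theorem 5.** *For every locally tabular logic $L$ there is $h$ such that, for all $k$:*

- *there are at most $\exp_2^h(k)$ non-equivalent formulas in $k$ variables;*
- *each $L$-consistent formula in $k$ variables is satisfiable in an $L$-frame with at most $\exp_2^h(k)$ points.*

*If $L$ is finitely axiomatizable, it is decidable in elementary time.*

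*Proof.* The second bound follows from Theorems 4 and 1 and Proposition 1. A formula is determined up to equivalence by the pointed models of that size in which it holds. This gives the first bound, after increasing $h$. Validity of a fixed axiom in a finite frame can be checked in time exponential in the size of the frame. ∎

No single $h$ works for all logics, as the logics $\mathrm K+\Box^n\bot$ show.

The definition of rank treats edges and non-edges alike, although the modal language does not. This has the following consequence. Let $\Theta$ be a Boolean combination of $R_1,\dots,R_e$ and equality. Declare $\langle\Theta\rangle_j\varphi$ true at $x$ if $\varphi$ holds at $j$ or more points $y$ with $x\Theta y$.

**Theorem 6.** *Let $\operatorname{Log}\mathcal K$ be locally tabular, and fix $m$. In the language with all connectives $\langle\Theta\rangle_j$, $j\le m$, there are only finitely many formulas in any given finite set of variables, up to equivalence over $\mathcal K$. In particular, complementing the relations of the frames in $\mathcal K$ gives a class with a locally tabular logic.*

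*Proof.* The class $\mathcal K$ has bounded rank. Adding equality as a new relation preserves all layerings, because (1) concerns distinct points. By Theorem 1, the partition induced by a valuation of $k$ variables has an $m$-tuned refinement of bounded size.

The unions of its cells are closed under all the connectives. The cells on which a formula holds are determined by the valuation on the cells and the numbers $n_\sigma$. There are only finitely many possibilities for these data. ∎

A class of finite undirected graphs has *bounded shrub-depth* [GHN+19] if its members can be represented as follows. The vertices are the leaves of a rooted tree of bounded height and are coloured with boundedly many colours. The adjacency of two vertices depends only on their colours and on the depth of their nearest common ancestor.

**Corollary 11.** *A class of finite undirected graphs has a locally tabular logic if and only if it has bounded shrub-depth.*

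*Proof.* In such a tree, the children of a node give a layering with one level. Conversely, if $r$ is symmetric, then (1) determines $r(x,y)$ for all $x,y$ in different blocks, from their colours and levels and the map $H$. The nested blocks form a tree of bounded height. Colour each leaf by all its colours, levels and maps $H$ along its branch. ∎

A logic is *tabular* if it is the logic of one finite frame, and *pretabular* if it is maximal among non-tabular logics. Above K4 there are continuum many pretabular logics [Blo80], and above K tabularity is undecidable [Cha02]. Local tabularity rules out both phenomena.

A *flower with $n$ petals* is a frame on $K\sqcup(P\times\{1,\dots,n\})$, with $K,P$ finite and $P\ne\varnothing$, in which every permutation of $\{1,\dots,n\}$ induces an automorphism. For $n\ge2$ it is determined by $n$ and its *shape* $\Phi$, which is its restriction to $K$ and two petals. We denote it by $\Phi_n$, and call $|K|+|P|$ the size of $\Phi$.

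**Lemma 12.** *For every $d$ there is $b$ such that, for every $n\ge2$, each sufficiently large finite frame of rank at most $d$ has a p-morphic image $\Phi_n$ with $\Phi$ of size at most $b$.*

*Proof.* We prove a stronger statement by induction on $d$. For all $d,k$ there is $b$ such that, for all $n,g$, the following holds in every sufficiently large finite frame of rank at most $d$.

Let $\mathcal A$ and $\mathcal G$ be partitions with at most $k$ and $g$ parts respectively. Then $\mathcal A$ has a 1-tuned refinement whose cells are indexed by $K\sqcup(P\times\{1,\dots,n\})$, with $P\neq\varnothing$ and $|K|+|P|\le b$. Moreover, permuting the petals preserves:

- the sets of values of $r$ between cells;
- the $\mathcal A$-part containing each cell;
- the set of $\mathcal G$-parts that each cell meets.

The case $d=0$ is vacuous. For the step, take a layering, and refine $\mathcal A$ by colours and levels. If the frame is large enough, some level $i$ is as large as we wish compared with $n$, $g$ and the number of points above it. Refine $\mathcal G$ by the functions $r(u,\cdot)$, for all points $u$ above level $i$. Partition the lower levels and label the points of level $i$ as in Theorem 1, with $m=1$.

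If level $i$ has very many blocks, then $n$ of them have the same diagram and have corresponding cells that meet the same $\mathcal G$-parts. Use the cells of these blocks as the petals. Otherwise some block is very large. Apply the induction hypothesis to it, with the partition by labels and $\mathcal G$. In either case, treat the other blocks of level $i$ as in Theorem 1.

Each point above level $i$ has the same values of $r$ towards corresponding cells of all petals. So the number of labels on the higher levels is bounded independently of $n$ and $g$, and we partition these levels as in Theorem 1. The verification given there shows that the partition is 1-tuned. It is symmetric by construction and by (1). ∎

**Theorem 7.** *Every locally tabular logic has only finitely many pretabular extensions. There is an algorithm which, given a finite axiomatization of a locally tabular logic, decides whether it is tabular.*

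*Proof.* Fix a shape $\Phi$. A valuation of $k$ variables colours each petal in one of $2^{k|P|}$ ways. Deleting one of three equally coloured petals gives a bisimilar model. Hence the validity of a $k$-variable formula in $\Phi_n$ does not depend on $n$ once $n\ge2^{k|P|+1}$. So the formulas valid in all large $\Phi_n$ form a logic $L_\Phi$, decidable uniformly in $\Phi$.

The frames $\Phi_n$ with $n\ge3$ are all rooted or all non-rooted, since any walk can be rerouted through three petals. Call $\Phi$ rooted in the first case.

A logic is tabular if and only if it contains a member of an explicit sequence of formulas, each of which bounds the size of rooted frames [CZ97, Theorem 12.1]. (For several modalities, apply this to their disjunction.) So $L_\Phi$ is not tabular when $\Phi$ is rooted.

Let $L$ be locally tabular, let $d$ bound the rank of its frames, and take $b$ from Lemma 12. A non-tabular extension $L'$ of $L$ has the finite model property, and hence has arbitrarily large finite rooted frames. By Lemma 12, there is a rooted shape $\Phi$ of size at most $b$ such that infinitely many $\Phi_n$ are $L'$-frames. Thus $L'\subseteq L_\Phi$, with equality if $L'$ is pretabular. There are finitely many such shapes.

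To decide tabularity, search in parallel for a derivation of one of the formulas above and for a rooted shape $\Phi$ such that $L_\Phi$ contains the axioms. Exactly one search succeeds. ∎

We turn to Question 3.

**Proposition 13.** *There is a locally tabular unimodal logic that does not have finite modal depth.*

*Proof.* Let $G_n$ have the points $x_0,\dots,x_n,y_0,\dots,y_n$, and let all pairs be related except the pairs $(y_i,x_i)$. The sets $\{x_i,y_i\}$ are the blocks of a 1-layering, so $G_n$ has rank at most 3. Hence $L=\operatorname{Log}\{G_n\mid n\ge1\}$ is locally tabular.

In $G_n$, make $p_0$ true only at $x_0$. For $1\le i\le n$, make $p_i$ true only at $y_{i-1}$ and $x_i$. A point fails to see a non-empty set only when the set is $\{x_j\}$ and the point is $y_j$. By induction on $t$, the formulas of depth at most $t$ therefore distinguish $y_{i-1}$ from $x_i$ exactly when $i\le t$.

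So some formula of depth $n$ distinguishes $y_{n-1}$ from $x_n$, and it is not $L$-equivalent to any formula of smaller depth. ∎

The structural criteria are summarized below.

| Class of frames | Its logic is locally tabular if and only if it has |
|---|---|
| transitive frames | bounded height [Seg71, Mak75] |
| finite undirected graphs | bounded shrub-depth (Corollary 11) |
| arbitrary frames | bounded rank (Theorem 4) |

The proof of Theorem 3 uses compactness and gives no explicit estimate of the rank.

**Question 4.** Which invariant of the frames determines the least height of the tower in Theorem 5?

Uniformity is essential in Theorem 4. In $(\omega,\le)$ every finite partition has a finite tuned refinement, although the rank is infinite. Transitive frames with this property are studied in [Agn26].

**Question 5.** Is there a structural description of all frames in which every finite partition has a finite tuned refinement?
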